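\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[2]{\smallskip\textit{\underline{Step #1}: #2.}}

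\title[The worm-like chain from atomistic rods]{The Worm-Like Chain as a Limit of Three-Dimensional Atomistic Rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-scale shape of a thin crystalline rod in thermal equilibrium. The rod is a three-dimensional lattice, of the order of $N$ atoms thick, with a frame-indifferent anharmonic energy and a free lateral surface. For inverse temperatures $\beta\to\infty$ with $\beta\ge C_0\log^2N$, and under a mirror symmetry, we prove that on the length scale $\beta N^4$ the Gibbs measure converges to the worm-like chain of Kratky and Porod. The frame of the rod becomes a Brownian motion on $\SO$ whose covariance is the inverse of the bending-torsion stiffness of Kirchhoff's theory. This justifies the classical formula $EI/k_BT$ for the persistence length.
\end{abstract}

\maketitle

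\section{Introduction}

In this paper we derive an effective theory for thin elastic rods at positive temperature. The standard description of a fluctuating filament is the worm-like chain \cite{KP}, an inextensible curve whose tangent performs a Brownian motion on the sphere. Its persistence length is taken to be $EI/k_BT$, where $EI$ is the bending stiffness, and this relation is routinely used to measure elastic constants, see \cite[\S127]{LL} and \cite{Gittes,MS}. The usual argument first reduces the dimension at zero temperature and then introduces thermal fluctuations into the reduced model. We show that the same object arises from the Gibbs measure of a three-dimensional body.

At zero temperature, the nonlinear bending-torsion theory was obtained as a $\Gamma$-limit of three-dimensional elasticity in \cite{MM03}, and of atomistic models in \cite{SZ}. Convergence of equilibria is proved in \cite{MM08}, and viscoelastic rods are treated in \cite{NR}. For the general problems of justifying rod theories and of relating elasticity to atomistic models we refer to \cite{Ball}. At positive temperature, the worm-like chain was derived in \cite{KMS} from the freely rotating chain, which is already one-dimensional and has independent increments. For bulk lattices there are large deviation principles \cite{KL,CGR}, and the rigidity theorem of \cite{FJM} has been used to prove orientational order \cite{HMR,Aumann}. Gaussian scaling limits are known for a class of even non-convex interface models \cite{BCS} and, by a renormalization group analysis, for frame-indifferent energies on a torus at fixed low temperature \cite{ABKM}. The latter work removes the rotational degeneracy by adding a null Lagrangian, as in \cite{CDKM}. With a free surface this would change the measure, and in our problem large rotations are the very effect to be captured. To our knowledge the worm-like chain has not previously been derived from a three-dimensional nonlinear model.

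The relevant scale is easy to guess. Bending a rod of thickness $N$ and length $L$ by an angle of order one costs an energy of order $N^4/L$, which is comparable to the temperature $\beta^{-1}$ when $L\sim\beta N^4$. Such a rod has about $\beta N^6$ atoms, each carrying an energy of order $\beta^{-1}$. The bending energy is thus a vanishing fraction of the total, and neither an energy bound nor a $\Gamma$-limit determines the shape. Our main result, Theorem~\ref{thm:main}, identifies the limit in law whenever $\beta\to\infty$ and $\beta\ge C_0\log^2N$. It covers rods of fixed thickness as well as thicknesses up to $e^{c\sqrt\beta}$.

The proof has two parts. We first show that a typical configuration solves the equilibrium equations up to a small noise. Testing these equations on all scales between $1$ and $N$, and using rigidity, we find that every cell away from the ends is only slightly deformed. This part adapts ideas from the study of equilibria of rods \cite{MM08} and from regularity theory \cite{Evans,AL,Widman}. We then describe each piece of the rod in a frame determined by the preceding piece. These coordinates preserve Lebesgue measure and make the energy uniformly convex on typical configurations, whatever the length of the rod. The covariance representation of \cite{HS,NS} then leads to the martingale problem for the limit.

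\subsection*{Notations}
We write $x=(x_1,x')\in\R^3$, and $\hat a$ for the matrix of $b\mapsto a\times b$. The Frobenius product is $F:G$, and $B_r(x)$ is the open ball. The constants $c,C>0$ may change from line to line and never depend on $N$ or $\beta$. Throughout, $\beta$ is sufficiently large.

\section{Formulation of the problem}

Let $S\subset\R^2$ be a bounded domain with smooth boundary which is symmetric with respect to both coordinate axes. For $N\in\mathbb N$ let $\Omega:=\R\times NS$. A \emph{cell} is a closed unit cube $q$ with vertices in $\Z^3$ that meets $\Omega$. We fix $s_*>0$ and set
\[
\ell:=\beta N^4,\qquad J:=\lceil s_*\beta N^3/2\rceil,\qquad L:=2NJ,
\]
so that $L/\ell\to s_*$. The rod consists of the cells in $\{0\le x_1\le L\}$, and their vertices are its \emph{atoms}. The \emph{slab} $T_j$, $1\le j\le J$, is the union of the cells in $\{2N(j-1)\le x_1\le2Nj\}$.

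A deformation $y$ maps the atoms to $\R^3$ and is identified with its trilinear interpolation. Its discrete gradient $\bn y(q)\in\R^{3\times8}$ lists the values of $y$ at the vertices of $q$ minus their mean. Thus $|\bn y(q)|^2$ is comparable to $\int_q|\nabla y|^2$. We put $Z:=\bn\,\id$. As in \cite{CDKM,SZ}, the energy is a sum over cells,
\[
H(y):=\sum_qW_q(\bn y(q)),
\]
and $H(y;D)$ denotes the sum over $q\subset D$. The $W_q$ are taken from a fixed finite family. They do not change when $q$ is translated along $e_1$, and equal a bulk energy $W$ if $\dist(q,\partial\Omega)\ge2$. We assume, for all discrete gradients $F$ and all $R\in\SO$,
\begin{gather}
W_q(RF)=W_q(F),\quad W_q(Z)=0,\quad W_q(F)\ge c\dist^2(F,\SO Z),\label{W1}\\
W_q\in C^2,\quad|D^2W_q|\le C,\quad W_q\text{ is }C^3\text{ near }Z.\label{W2}
\end{gather}
For $P=\diag(1,-1,1)$ and $P=\diag(1,1,-1)$ let $y^P(x):=Py(Px)$. We assume the mirror symmetry
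\begin{equation}\label{W3}
W_{Pq}(\bn y^P(Pq))=W_q(\bn y(q)).
\end{equation}
An example is given by springs along edges and face diagonals, modified away from $\SO Z$ so as to penalize inverted cells. The rod is clamped at one end and otherwise free. Its Gibbs measure is
\begin{equation}\label{gibbs}
\mu(\mathrm dy):=\frac1{\mathcal Z}\,e^{-\beta H(y)}\prod_{x_1\ge1}\mathrm dy(x),\qquad y(x)=x\ \text{ for }x_1=0.
\end{equation}

Let $\cQ_q(A):=D^2W_q(Z)[A,A]$, and define the elasticity tensor by $\cL F:G:=D^2W(Z)[FZ,GZ]$. By \eqref{W1}, $\cQ_q$ is non-negative with kernel $\{\hat aZ:a\in\R^3\}$. The stiffness matrix $K_N$ is given by
\begin{equation}\label{KN}
\kappa\cdot K_N\kappa:=\min\sum_{q\subset\{0\le x_1\le1\}}\cQ_q(\bn v(q)),\qquad\kappa\in\R^3,
\end{equation}
where $v$ is subject to $v(1,x')-v(0,x')=a+\kappa\times(0,x')$ for some $a\in\R^3$. This is the cell formula for ultrathin rods of \cite{SZ}. Its continuum counterpart from \cite{MM03} is
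\begin{equation}\label{Kinf}
\kappa\cdot K_\infty\kappa:=\min\int_S\cL G:G\dd x',\qquad G=\big(a+\kappa\times(0,x')\,\big|\,\partial_2\alpha\,\big|\,\partial_3\alpha\big),
\end{equation}
with $a\in\R^3$ and $\alpha\in H^1(S;\R^3)$. We consider sequences $(N,\beta)$ along which either $N$ is constant, and then set $K:=N^{-4}K_N$, or $N\to\infty$, and then set $K:=K_\infty$. We will see that $K=\diag(k_1,k_2,k_3)$ with $k_a>0$. The \emph{worm-like chain} with stiffness $K$ is the framed curve $(\gamma,R)$ defined by the Stratonovich equation
\begin{equation}\label{wlc}
\mathrm dR=\sum_{a=1}^3k_a^{-1/2}R\,\hat e_a\circ\mathrm d\mathsf B^a,\qquad R(0)=\Id,\qquad\gamma(s)=\int_0^sR(t)e_1\dd t,
\end{equation}
where $\mathsf B$ is a standard Brownian motion in $\R^3$.

Finally, let $\mathbf F\colon[0,L/\ell]\to\R^{3\times3}$ be the piecewise affine path with $\mathbf F(0)=\Id$ whose value at $2Nj/\ell$ is the mean of $\nabla y$ over $T_j$. Our main result reads as follows.

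\begin{theorem}\label{thm:main}
Assume \eqref{W1}--\eqref{W3}. There is $C_0$, depending only on $S$ and the cell energies, such that the following holds if
\begin{equation}\label{regime}
\beta\to\infty\quad\text{and}\quad\beta\ge C_0\log^2N.
\end{equation}
\begin{itemize}
\item[(i)] Under $\mu$, the path $\mathbf F$ converges in law in $C([0,s_*];\R^{3\times3})$ to the process $R$ in \eqref{wlc}.
\item[(ii)] With probability at least $1-C/(\beta N)$, the quantities
\[
\Big|\frac{y(x)}\ell-\int_0^{x_1/\ell}\mathbf F(s)e_1\dd s\Big|\quad\text{and}\quad\big|\nabla y(z)-\mathbf F(z_1/\ell)\big|
\]
are at most $C(\beta^{-1}\log(\beta N))^{1/2}=o(1)$, for all atoms $x$ and almost all $z\in T_2\cup\dots\cup T_{J-1}$.
\end{itemize}
In particular, the rod rescaled by $\ell^{-1}$ converges in law, uniformly and jointly with its frame, to the worm-like chain with stiffness $K$.
\end{theorem}

\begin{remark}
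From \eqref{wlc} we get $\E[\gamma'(s)\cdot\gamma'(t)]=\exp(-\frac12(k_2^{-1}+k_3^{-1})|s-t|)$. In lattice units the persistence length is therefore $2\beta N^4/(k_2^{-1}+k_3^{-1})$. If both bending stiffnesses $N^4k_2$ and $N^4k_3$ equal $EI$, this is $EI/k_BT$.
\end{remark}

\begin{remark}
The growth condition in \eqref{W2} can be relaxed outside the two end slabs. We may add to $H$ any measurable term with values in $[0,\infty]$ that vanishes when all cells of $T_2\cup\dots\cup T_{J-1}$ are within a fixed distance of $\SO Z$, for example one that forbids their inversion. By (ii), this changes $\mu$ by $o(1)$ in total variation.
\end{remark}

\begin{remark}
The symmetry \eqref{W3} serves to exclude a spontaneous curvature or twist caused by thermal expansion. We do not treat rods without it. Nor do we treat the limit $N\to\infty$ at fixed $\beta$, where one expects a positive density of strongly deformed cells.
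\end{remark}

\section{Rigidity and A Priori Estimates}

The goal of this section is Proposition~\ref{prop:small}, which states that typical strains are uniformly small. We set
\[
\lambda:=\log(\beta N),\qquad\tau(r):=\beta^{-1/2}(1+\lambda r^{-3})^{1/2}.
\]
There are at most $Ce^{6\lambda}$ atoms, and $\tau(1)\to0$ by \eqref{regime}. For $x\in\Omega$ let $D_r(x)$ be the union of the cells that meet $B_r(x)$. We fix a large constant $r_0$, and $r_*\in(0,\frac14)$ so small that for $r\le2r_*N$ the set $\Omega\cap B_r(x)$ is star-shaped with respect to a ball of radius $r/8$.

\begin{lemma}\label{lem:rig}
Let either $D=D'$ be the union of the cells in a section of length $N$, $2N$ or $4N$, and $r=N$, or let $D=D_r(x)$, $D'=D_{2r}(x)$ and $r_0\le r\le r_*N$. Then for all lattice functions $y$ and $u$
\[
\min_{R\in\SO}\int_D|\nabla y-R|^2\le CH(y;D'),\qquad\min_{a\in\R^3}\int_D|u-a|^2\le Cr^2\int_{D'}|\nabla u|^2.
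\]
\end{lemma}

\begin{proof}
On each cell, $\dist^2(\nabla y,\SO)\le CW_q(\bn y(q))$. If $q$ and $q'$ share a face, their optimal rotations differ by at most $CH(y;q\cup q')^{1/2}$, and the means of $u$ differ by at most $C\|\nabla u\|_{L^2(q\cup q')}$. This settles the case of bounded $N$. Otherwise we apply Theorem~\ref{thm:FJM} and Poincar\'e's inequality on $\Omega\cap D$ or $\Omega\cap B_{2r}(x)$, respectively. This controls the cells contained in that set. Moving along the inner normal, we can join any other cell of $D$ to one of these by a chain of boundedly many cells of $D'$ with common faces.
\end{proof}

We now introduce the moving coordinates. Let $T:=T_1$ and $T^+:=T\cap\{x_1\ge N\}$. We write $\langle\cdot\rangle$ for the mean over $T^+$, and $\bar x:=\langle\id\rangle=\frac32Ne_1$. For lattice functions on $T$ we put
\[
\|U\|^2:=N^{-3}\int_T|\nabla U|^2,\qquad X:=\{w:w=0\text{ on }\{x_1=0\}\}.
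\]
Then $X$ is a Hilbert space. For $w\in X$ let $\Pi(w)$ be a rotation nearest to $\Id+\langle\nabla w\rangle$, chosen measurably. We split $\id+w$ into a rigid motion and a remainder,
\[
\id+w=g_w\circ(\id+w^\circ),\qquad g_w(x):=\bar x+\langle w\rangle+\Pi(w)(x-\bar x),
\]
and pass the remainder on to the next slab by reflection and cut-off. On the atoms of $T$ we set
\[
\Phi(w):=\mathcal Ew^\circ,\qquad(\mathcal Ev)(x):=(1-x_1/N)_+\,v(2N-x_1,x').
\]
Note that $\Phi(w)=0$ on $T^+$. Given a clamped $y$, we define $w_j\in X$ and rigid motions $G_j$ recursively by $w_0:=0$, $G_1:=\id$ and
\begin{equation}\label{coord}
\begin{gathered}
y(x+2N(j-1)e_1)=G_j(x+U_j(x))\ \text{ for }x\in T,\qquad U_j=w_j+\Phi(w_{j-1}),\\
G_{j+1}(x):=G_j\big(g_{w_j}(x+2Ne_1)\big).
\end{gathered}
\end{equation}
Indeed $w_{j+1}$ vanishes at $x_1=0$, since $\Phi(w_j)(0,x')=w_j^\circ(2N,x')$. The linear parts $R_j$ of $G_j$ satisfy $R_{j+1}=R_j\Pi(w_j)$. By frame indifference, $H(y;T_j)=N^3h_j$, where
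\[
h_j:=h(w_{j-1},w_j),\qquad h(v,w):=N^{-3}H(\id+w+\Phi(v);T).
\]
We put $h_0:=0$, and $w_j:=0$ for $j\notin\{1,\dots,J\}$.

\begin{lemma}\label{lem:coord}
The map $y\mapsto(w_1,\dots,w_J)\in X^J$ is a bijection and preserves the Lebesgue measure of the atomic values. Moreover,
\begin{gather}
|\Pi(v)-\Id|+\|\Phi(v)\|\le C\|v\|,\qquad h(v,w)\le C(\|v\|^2+\|w\|^2),\label{up}\\
\|w_j\|^2\le C(h_{j-1}+h_j).\label{low}
\end{gather}
On a ball $\{\|v\|\le c\}$ the maps $\Pi$ and $\Phi$ are smooth, with derivatives bounded uniformly in $N$.
\end{lemma}

\begin{proof}
For fixed $w_1,\dots,w_{j-1}$, the positions of the new atoms in $T_j$ are obtained from $w_j$ by a Euclidean isometry. Fubini's theorem gives the first claim. By Lemma~\ref{lem:rig},
\begin{equation}\label{ext}
\|\mathcal Ev\|\le CN^{-3/2}\|\nabla v\|_{L^2(T^+)}\quad\text{if }\langle v\rangle=0.
\end{equation}
We have $|\Pi(v)-\Id|\le2|\langle\nabla v\rangle|$ and $v^\circ=(\Pi(v)^T-\Id)(x-\bar x)+\Pi(v)^T(v-\langle v\rangle)$. This yields \eqref{up} and the smoothness.

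For \eqref{low} let $\eta^2:=h_{j-1}+h_j$, and let $R$ be the rotation given by Lemma~\ref{lem:rig} on $T_{j-1}\cup T_j$. If $j=1$ we attach an undeformed slab $T_0$. As $R_j$ is a rotation nearest to the mean of $\nabla y$ over the right half of $T_{j-1}$, we have $|R_j-R|\le C\eta$. Up to translation, $R_j^T\nabla y-\Id$ equals $\nabla w_{j-1}^\circ$ on that half and $\nabla U_j$ on $T_j$. By \eqref{ext}, both $\|\Phi(w_{j-1})\|$ and $\|U_j\|$ are at most $C\eta$.
\end{proof}

The next lemma says that a typical configuration is a quasi-minimizer and an approximate equilibrium. For a set $I$ of unclamped atoms, $H_I$ denotes the energy of the cells with a vertex in $I$.

\begin{lemma}\label{lem:prob}
For each $p>0$ there is $C$ with the following property. For every fixed $I$ and every fixed $\phi$ vanishing at $x_1=0$, each of the following statements fails with probability $O(e^{-p\lambda})$:
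\begin{itemize}
\item[(a)] $H_I(y)\le2H_I(\tilde y)+C\beta^{-1}(\#I+\lambda)$ for all $\tilde y$ that agree with $y$ outside $I$;
\item[(b)] $|DH(y)[\phi]|\le C(\lambda/\beta)^{1/2}\|\nabla\phi\|_{L^2}$;
\item[(c)] $\max_j\|w_j\|\le C\tau(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every $x\in I$ lies on the right face of a cell $q(x)$. Let $b_2,b_3$ be the differences of $y$ along two edges of the left face in the directions $e_2,e_3$, projected onto the closed unit ball. Since $Re_1=Re_2\times Re_3$ for rotations, \eqref{W1} gives
\[
W_{q(x)}(\bn y(q(x)))\ge c\,|y(x)-y(x-e_1)-b_2\times b_3|^2.
\]
Each cell is used at most four times. Integrating layer by layer from right to left, we obtain
\begin{equation}\label{Zup}
\int\exp\Big(-\frac\beta2H\Big(y;\bigcup_{x\in I}q(x)\Big)\Big)\prod_{x\in I}\mathrm dy(x)\le(C/\beta)^{3\#I/2}.
\end{equation}
Fix $y$ outside $I$ and let $y^*$ minimize $H_I$. By \eqref{W2}, $H_I(y^*+v)\le H_I(y^*)+C\sum_I|v(x)|^2$. So the conditional partition function is at least $(c/\beta)^{3\#I/2}e^{-\beta H_I(y^*)}$. It follows that $\E\exp(\frac\beta2H_I(y)-\beta H_I(y^*))\le C^{\#I}$, and Markov's inequality gives (a).

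(b) By a translation of the integration variable and \eqref{W2},
\[
1=\E\,e^{-\beta(H(y+t\phi)-H(y))}\ge e^{-C\beta t^2\|\nabla\phi\|^2_{L^2}}\,\E\,e^{-\beta tDH(y)[\phi]}\qquad(t\in\R).
\]
We apply Markov's inequality and optimize in $t$.

(c) Let $1\le a\le b\le J$ and condition on the $w_i$ with $i\notin[a,b]$. Let $n\le CN^3(b-a+1)$ be the number of remaining real variables, and $\mathcal H:=N^3\sum h_i$, summed over $a\le i\le\min\{b+1,J\}$. By \eqref{Zup} and Lemma~\ref{lem:coord}, $\int e^{-\beta\mathcal H/2}\le(C/\beta)^{n/2}$. By \eqref{up} and $N^3\|w\|^2\le C\sum_x|w(x)|^2$,
\[
\int e^{-\beta\mathcal H}\ge(c/\beta)^{n/2}\exp\big(-C\beta N^3(\|w_{a-1}\|^2+\|w_{b+1}\|^2)\big).
\]
We bound $\mathcal H$ as in (a), and then use \eqref{low}, and \eqref{up} for $h_{a-1}$. After increasing $p$ we find that, with the required probability and for all $a\le b$ simultaneously,
\[
\sum_{i=a}^b\|w_i\|^2\le C\big(\|w_{a-2}\|^2+\|w_{a-1}\|^2+\|w_{b+1}\|^2\big)+C(b-a+1)\tau(N)^2.
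\]
For $\sigma_k:=\sum_{|i-j|\le2k}\|w_i\|^2$ this gives $\sigma_k\le C(\sigma_{k+1}-\sigma_k)+C(k+1)\tau(N)^2$. Hence $\sigma_k\le\vartheta\sigma_{k+1}+C(k+1)\tau(N)^2$ with a constant $\vartheta<1$. As $\sigma_k$ is bounded in $k$, iteration yields $\sigma_0\le C\tau(N)^2$.
\end{proof}

We next construct the test functions for (b). Fix $2\le j\le J-1$ and $x\in\Omega\cap T_j$, and let $T_j^*:=T_{j-1}\cup T_j\cup T_{j+1}$. For a lattice function $u$ we put
\begin{equation}\label{mdef}
m(\rho)^2:=\rho^{-3}\int_{D_\rho(x)\cap T_j^*}|\nabla u|^2,\qquad m_*^2:=N^{-3}\int_{T_j^*}|\nabla u|^2.
\end{equation}
A \emph{scale} is a power of two between $1$ and $4\operatorname{diam}T_j^*$. Sums over $\rho$ run over scales.

\begin{lemma}\label{lem:test}
Let $r\in[r_0,r_*N/16]$ be a scale. Let $g\colon\Omega\to\R^3$ vanish outside $B_{5r}(x)$ and satisfy $|g|\le r^{-4}$ and $\int_\Omega g=0$. Then there is a lattice function $\phi$, vanishing at the atoms $z$ with $|z_1-x_1|\ge N/2$, such that $\|\nabla\phi\|_{L^2}\le Cr^{-3/2}$ and, for all $u$,
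\begin{equation}\label{test}
\Big|\int_\Omega g\cdot u-DH(\id+u)[\phi]\Big|\le Cm_*+C\sum_{\rho\ge r}\big(m(\rho)^2+\rho^{-1/2}m(\rho)\big).
\end{equation}
\end{lemma}

\begin{proof}
We write $d(z):=r+|z-x|$.

\step1{a continuum problem} For $E\subset\Omega$ let $(v,\psi)_E:=\int_E(\nabla v:\nabla\psi+N^{-2}v\cdot\psi)$, with norm $|\cdot|_E$. By Korn's inequality on sections of length comparable to $N$, the form
\[
b(\psi,v):=\int_\Omega\cL\nabla\psi:\nabla v+N^{-2}\int_{\Omega\cap\{|z_1-x_1|>N\}}\psi\cdot v
\]
satisfies $b(v,v)\ge c|v|^2_\Omega$. Let $\psi$ solve $b(\psi,v)=\int_\Omega g\cdot v$ for all $v\in H^1(\Omega;\R^3)$. As $g$ has mean zero, Poincar\'e's inequality gives $|\psi|_\Omega\le Cr^{-3/2}$.

For $10r\le\rho\le r_*N$ let $E:=\Omega\setminus B_\rho(x)$, and let $v$ solve $b(v,\cdot)=(\psi,\cdot)_E$. Then $|v|_\Omega\le C|\psi|_E$, and $v$ solves the homogeneous traction problem in $\Omega\cap B_\rho(x)$. By Lemma~\ref{lem:ADN},
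\[
|\psi|_E^2=\int_\Omega g\cdot v\le C\sup_{\Omega\cap B_{5r}(x)}|\nabla v|\le C\rho^{-3/2}|\psi|_E.
\]
Thus $|\psi|_{\Omega\setminus B_\rho(x)}\le C(r+\rho)^{-3/2}$ for all $0\le\rho\le CN$. We apply Lemma~\ref{lem:ADN} again, on balls of radius $cd(z)$, and get for $|z_1-x_1|\le N/2$
\begin{equation}\label{kernel}
|\nabla\psi(z)|\le Cd(z)^{-3},\qquad[\nabla\psi]_{C^{0,1/2}(\Omega\cap B_{cd(z)}(z))}\le Cd(z)^{-7/2}.
\end{equation}
Together with the $L^2$ bound on $\psi$ this gives $|\psi|\le CN^{-2}$ for $N/4\le|z_1-x_1|\le N/2$.

Let $\zeta(z_1)$ be a standard cut-off, equal to $1$ for $|z_1-x_1|\le N/4$ and to $0$ for $|z_1-x_1|\ge N/2$. Then $\varphi:=\zeta\psi$ also satisfies \eqref{kernel}. We test the equation for $\psi$ with $\zeta(u-\bar u)$, where $\bar u$ is the mean of $u$ over $\Omega\cap T_j^*$. The terms containing $\nabla\zeta$ are estimated by Poincar\'e's inequality, and we obtain
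\begin{equation}\label{t1}
\Big|\int_\Omega g\cdot u-\int_\Omega\cL\nabla u:\nabla\varphi\Big|\le Cm_*.
\end{equation}

\step2{passage to the lattice} At an atom $z$ let $\phi(z)$ be the value of $\varphi$ at the nearest point of $\overline\Omega$. Writing $z_q$ for the center of $q$ and $d_q:=d(z_q)$, we have $|\bn\phi(q)|\le Cd_q^{-3}$. This gives the bound on $\|\nabla\phi\|_{L^2}$. By \eqref{W2}, $|DW_q(Z+A)-D^2W_q(Z)A|\le C|A|^2$ for all $A$. Summing over dyadic shells,
\begin{equation}\label{t2}
\Big|DH(\id+u)[\phi]-\sum_qD^2W_q(Z)[\bn u(q),\bn\phi(q)]\Big|\le C\sum_{\rho\ge r}m(\rho)^2.
\end{equation}
It remains to compare the sum in \eqref{t2} with the second integral in \eqref{t1}. The set $D_\rho(x)$ contains at most $C\rho^2$ cells within distance $10$ of $\partial\Omega$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{layer}
\sum_{\dist(q,\partial\Omega)\le10}d_q^{-3}|\bn u(q)|+\sum_qd_q^{-7/2}|\bn u(q)|\le C\sum_{\rho\ge r}\rho^{-1/2}m(\rho),
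\end{equation}
where $q\subset T_j^*$. So we need only consider cells with $\dist(q,\partial\Omega)\ge2$. On these we may, by \eqref{kernel}, replace $\nabla\varphi$ by $F_q:=\nabla\varphi(z_q)$ and $\bn\phi(q)$ by $F_qZ$. The remaining difference on $q$ is
\[
D^2W(Z)[\bn u(q),F_qZ]-\int_q\cL\nabla u:F_q=\sum_ea_e(F_q)\cdot\partial_eu.
\]
Here $\partial_eu$ are the differences along the twelve edges of $q$, and the $a_e$ are fixed linear maps that depend only on the position of $e$ in the cube. The expression vanishes for affine $u$. Hence the four $a_e$ belonging to each direction add up to zero. We sum over $q$ and collect the terms of each lattice edge. An edge away from $\partial\Omega$ occupies each of the four positions once in its four adjacent cells, so its total coefficient is $O(d^{-7/2})$ by \eqref{kernel}. The other edges have coefficients $O(d^{-3})$. A further use of \eqref{layer} completes the proof.
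\end{proof}

For $t>0$ we define the event
\[
\cG_t:=\Big\{\max_{1\le j\le J}\|w_j\|\le t,\quad\max_{2\le j\le J-1}\ \max_{q\subset T}|\bn U_j(q)|\le t\Big\}.
\]

\begin{proposition}\label{prop:small}
There are $C_0$ and $C_1\ge1$ such that, under \eqref{regime},
\[
\mu(\cG_\delta)\ge1-C/(\beta N),\qquad\text{where }\delta:=C_1(\lambda/\beta)^{1/2}.
\]
\end{proposition}

\begin{proof}
Choose a point of $\Omega$ in the interior of each cell of the rod, and call the resulting set $\mathcal P$. Below we use Lemma~\ref{lem:prob} for at most $Ce^{13\lambda}$ deterministic sets $I$ and functions $\phi$. Taking $p=14$, we may assume that all these statements hold.

Fix $2\le j\le J-1$ and $x\in\mathcal P\cap T_j$. Let $u:=R_j^Ty-\id$, and define $m$ and $m_*$ by \eqref{mdef}. By Lemma~\ref{lem:prob}(c), \eqref{coord} and \eqref{up},
\begin{equation}\label{top}
m_*\le C\tau(N),\qquad\text{hence}\qquad m(\rho)\le C\tau(\rho)\ \text{ for all scales }\rho>r_*N/16.
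\end{equation}
Let $n\in\mathbb N$ and $\theta\in(0,\frac12)$ be constants to be chosen, and let $r\le r_*N/16$ be a scale with $r\ge\max\{2n,r_0/\theta\}$. For $z\in\mathcal P$ let $u_z$ be the mean of $u$ over $\Omega\cap B_{\theta r}(z)$. We put $\sigma:=r^{-5/2}\|u-u_x\|_{L^2(D_{4r}(x))}$.

\step1{a Caccioppoli inequality} Let $t_i:=(3+i/n)r$. For $0\le i<n$ let $\chi_i$ be the radial function that is $0$ on $B_{t_i}(x)$, $1$ outside $B_{t_{i+1}}(x)$, and affine in the radius in between. We apply Lemma~\ref{lem:prob}(a) to the atoms in $B_{t_{i+1}}(x)$, with
\[
\tilde y=R_j\big(\id+u_x+\chi_i(u-u_x)\big).
\]
Only cells that meet the $i$th shell contribute to $H_I(\tilde y)$, and $W_q(Z+A)\le C|A|^2$. Each cell meets at most three shells. Averaging over $i$, we get
\[
r^{-3}H(y;D_{2r}(x))\le Cn^{-1}m(8r)^2+Cn\sigma^2+C\tau(r)^2.
\]
Let $R$ be the rotation given by Lemma~\ref{lem:rig} for $\id+u$ on $D_r(x)$. Poincar\'e's inequality for $\id+u-Rz$ on a ball of radius $r/8$ in $D_r(x)$ shows that $|R-\Id|^2\le C\sigma^2+Cr^{-3}H(y;D_{2r}(x))$. Therefore
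\begin{equation}\label{cacc}
m(r)\le Cn^{-1/2}m(8r)+Cn^{1/2}\sigma+C\tau(r).
\end{equation}

\step2{estimate of $\sigma$} Let $z$ run through a maximal $\theta r/2$-separated subset of $\mathcal P\cap D_{4r}(x)$. The sets $D_{\theta r}(z)$ cover $D_{4r}(x)$. The sets $D_{2\theta r}(z)$ lie in $D_{8r}(x)$ and have bounded overlap. By Lemma~\ref{lem:rig},
\[
\sigma\le C\theta\,m(8r)+Cr^{-1}\max_z|u_z-u_x|.
\]
Each component of $r^{-1}(u_z-u_x)$ has the form $C_\theta\int_\Omega g\cdot u$ with a deterministic $g$ as in Lemma~\ref{lem:test}. Let $\phi$ be the corresponding test function. By frame indifference $DH(\id+u)[\phi]=DH(y)[R_j\phi]$, and $R_j\phi$ is a combination of the nine deterministic functions $\phi_ae_b$ with coefficients in $[-1,1]$. Hence Lemma~\ref{lem:prob}(b) gives $|DH(\id+u)[\phi]|\le C\tau(r)$.

We insert this, \eqref{test} and \eqref{top} into \eqref{cacc}, and use $m(r)\le2^{3/2}m(2r)$ in the sum. Choosing first $n$ large and then $\theta$ small, we arrive at
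\begin{equation}\label{rec}
m(r)\le\tfrac14m(8r)+C_2\tau(r)+C_2\sum_{\rho>r}\big(m(\rho)^2+\rho^{-1/2}m(\rho)\big).
\end{equation}

\step3{induction over the scales} Let $M\ge4C_2$ exceed the constant in \eqref{top}. Suppose that $m(\rho)\le M\tau(\rho)$ for all scales $\rho>r$. The function $\tau$ is decreasing and at least $\beta^{-1/2}$, so
\[
\sum_{\rho>r}\tau(\rho)^2\le C\big(\beta^{-1}\log N+\tau(r)^2\big)\le C\big(\beta^{-1/2}\log N+\tau(1)\big)\tau(r).
\]
Thus \eqref{rec} gives
\[
m(r)\le M\tau(r)\Big(\tfrac12+CM\big(\beta^{-1/2}\log N+\tau(1)\big)+Cr^{-1/2}\Big).
\]
The bracket is at most one if $C_0$ is large and $r$ exceeds a suitable constant. We conclude that $m(r)\le M\tau(1)$ for some scale $r\le C$. For bounded $N$ this holds directly by \eqref{top}. Since $x$ was arbitrary and $\nabla u$ is a translate of $\nabla U_j$ on $T_j$, the proposition follows.
\end{proof}

\section{Proof of the main theorem}

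In this section we replace $\mu$ by a uniformly log-concave measure and pass to the limit. We set
\[
\eps:=(\beta N^3)^{-1/2}\le\delta.
\]
The density of $\mu$ on $X^J$ is proportional to $\exp(-\eps^{-2}\sum_jh_j)$, and a slab has rescaled length $2N/\ell=2\eps^2$.

For a lattice function $U$ on $T$, define $\Lambda U\in\R^3$ by $\widehat{\Lambda U}=\operatorname{skew}\langle\nabla U\rangle$. Then $\pi U:=\langle U\rangle+\Lambda U\times(x-\bar x)$ is a projection onto the infinitesimal rigid motions. The linearization of $\Phi$ at $0$ is $\Phi_0U:=\mathcal E(U-\pi U)$, and the second-order Taylor polynomial of $h$ at $0$ is
\[
h^{(2)}(v,w)=\frac1{2N^3}\sum_{q\subset T}\cQ_q\big(\bn(w+\Phi_0v)(q)\big).
\]
Let $A$ be the symmetric block tridiagonal operator on $\ell^2(\Z;X)$ given by $(w,Aw)=2\sum_jh^{(2)}(w_{j-1},w_j)$. Inequality \eqref{low} holds for arbitrary $w_{j-2},w_{j-1},w_j$. Linearizing it and \eqref{up} at zero, we get
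\begin{equation}\label{A}
c\le A\le C.
\end{equation}
We define the $3\times3$ matrices $\Gamma_{j-k}:=\Lambda(A^{-1})_{jk}\Lambda^*$, where $\Lambda$ is regarded as a map on $X$.

\begin{lemma}\label{lem:stiff}
The $\Gamma_n$ are diagonal, $\Gamma_{-n}=\Gamma_n$, $|\Gamma_n|\le Ce^{-c|n|}$, and
\begin{equation}\label{GK}
\sum_{n\in\Z}\Gamma_n=2N^4K_N^{-1}.
\end{equation}
Moreover, $N^{-4}K_N\to K_\infty$ as $N\to\infty$. In particular, $K$ is diagonal and positive definite.
\end{lemma}

\begin{proof}
The decay follows from Lemma~\ref{lem:HS}. By \eqref{W3}, $A$ commutes with the isometries $w\mapsto w^P$, and $\Lambda w^P=-P\Lambda w$. So $\Gamma_n=P\Gamma_nP$ for both reflections. Hence $\Gamma_n$ is diagonal and equals $\Gamma_n^T=\Gamma_{-n}$.

\step1{proof of \eqref{GK}} For $\xi\in\R^3$ the element $w^*=\sum_k(A^{-1})_{jk}\Lambda^*\xi$ does not depend on $j$ and solves $(\sum_kA_{jk})w^*=\Lambda^*\xi$. Therefore
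\[
\xi\cdot\sum_n\Gamma_n\xi=\max_{w\in X}\big(2\xi\cdot\Lambda w-2h^{(2)}(w,w)\big).
\]
It thus suffices to prove, for $\theta\in\R^3$,
\begin{equation}\label{cell}
\min_{\Lambda w=\theta}2h^{(2)}(w,w)=\frac{\theta\cdot K_N\theta}{2N^4}.
\end{equation}
If $\Lambda w=\theta$, then $U=w+\Phi_0w$ satisfies
\begin{equation}\label{per}
U(2N,x')-U(0,x')=a+\theta\times(0,x')\quad\text{for some }a\in\R^3.
\end{equation}
Conversely, let $U$ satisfy \eqref{per}. Consider the infinitesimal rigid motion $\varrho(x):=a+\theta\times x-(\pi U)(x+2Ne_1)$, and let $w:=U+\varrho-\Phi_0U$. Then $w\in X$, and $w=U+\varrho$ on $T^+$. Hence $\Lambda w=\theta$ and $w+\Phi_0w=U+\varrho$. So the left side of \eqref{cell} is the minimum of $N^{-3}\sum_{q\subset T}\cQ_q(\bn U(q))$ under \eqref{per}.

Extend such a $U$ by $U(x+2Ne_1)=U(x)+a+\theta\times x$, and let $v$ be the mean of the translates $U(\cdot+ie_1)$, $0\le i<2N$. Then $v$ is admissible in \eqref{KN} for $\kappa=\theta/2N$. The numbers $\cQ_q(\bn U(q))$ are $2N$-periodic, so convexity gives $\sum_{q\subset T}\cQ_q(\bn U(q))\ge2N\kappa\cdot K_N\kappa$. Equality holds if we extend a minimizer of \eqref{KN} by $v(x+e_1)=v(x)+a+\kappa\times x$. This proves \eqref{cell}.

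\step2{the limit $N\to\infty$} Given $a$ and a smooth $\alpha$ on $\R^2$, we use $Na$ and $v(0,x')=N^2\alpha(x'/N)$ in \eqref{KN}. By density this gives $\limsup N^{-4}\kappa\cdot K_N\kappa\le\kappa\cdot K_\infty\kappa$.

Now let $(a_N,v_N)$ be minimizers, and let $\alpha_N(x'):=N^{-2}v_N(0,Nx')$ on $S$. Adding an infinitesimal rigid motion, we may assume that $a_N$ is parallel to $e_1$ and that $\alpha_N$ and $\partial_2\alpha_{N,3}-\partial_3\alpha_{N,2}$ have mean zero. We have
\[
N^{-1}\nabla v_N(0,Nx')=\big(a_N/N+\kappa\times(0,x')\,\big|\,\partial_2\alpha_N\,\big|\,\partial_3\alpha_N\big)
\]
and $\cQ_q(\bn v(q))\ge c\max_q|\operatorname{sym}\nabla v|^2$. By Korn's inequality on $S$, along a subsequence $a_N/N\to a$ and $\alpha_N\rightharpoonup\alpha$ in $H^1(S)$. The transversal edge differences of $v_N/N$ are difference quotients of $\alpha_N$, up to $O(1/N)$. So the rescaled piecewise constant functions $N^{-1}\bn v_N$ converge weakly in $L^2_{\rm loc}(S)$ to $GZ$, with $G$ as in \eqref{Kinf}. Weak lower semicontinuity on compact subsets of $S$ gives the opposite inequality.
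\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We proceed in six steps.

\step1{proof of (ii)} On $\cG_\delta$ we have $\|U_j\|+|R_{j+1}-R_j|\le C\delta$. By \eqref{coord} it follows that
\begin{equation}\label{FR}
|\mathbf F(x_1/\ell)-R_j|\le C\delta\quad\text{for }x\in T_j.
\end{equation}
With the definition of $\cG_\delta$, this gives the bound on $\nabla y$. Next, $|\langle w_j\rangle|\le CN\delta$, so
\[
G_{j+1}(0)-G_j(0)=R_jg_{w_j}(2Ne_1)=2NR_je_1+O(N\delta).
\]
Also $\max|U_j|\le CN^{5/2}\delta$, because $|\bn w(q)|\le CN^{3/2}\|w\|$. Hence $|y-G_j(0)|\le C\delta\ell$ on $T_j$. We sum over $j$, use \eqref{FR}, and obtain (ii) from Proposition~\ref{prop:small}.

\step2{convexification} Let $\chi$ be smooth, with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. We put
\[
\tilde W_q(F):=\tfrac12\cQ_q(F)+\chi(|F|/\delta)\big(W_q(Z+F)-\tfrac12\cQ_q(F)\big).
\]
By \eqref{W2}, $\tilde W_q$ is $C^3$ and $|D^2\tilde W_q-D^2W_q(Z)|\le C\delta$ everywhere. Consequently $\tilde E(U):=N^{-3}\sum_{q\subset T}\tilde W_q(\bn U(q))$ satisfies $\|D^2\tilde E(U)-D^2\tilde E(0)\|\le C\delta$ and $\|D\tilde E(U)\|\le C\|U\|$. Here and below, derivatives are measured with respect to $\|\cdot\|$. The function
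\[
e(v,w):=\tilde E(w+\Phi(v))-h^{(2)}(v,w)
\]
vanishes at $0$ together with its gradient. By the chain rule and Lemma~\ref{lem:coord}, $\|D^2e\|\le C\delta$ for $\|v\|,\|w\|\le3\delta$. Therefore
\[
\tilde h(v,w):=h^{(2)}(v,w)+\chi(\|v\|/\delta)\chi(\|w\|/\delta)\,e(v,w)
\]
satisfies $\|D^2\tilde h-D^2h^{(2)}\|\le C\delta$ on all of $X^2$. On $\cG_{2\delta}$ we have $\tilde h(w_{j-1},w_j)=h_j$ for $2\le j\le J-1$.

Similarly, for small $w$ we write $\Pi(w)=\exp\widehat{\omega_*(w)}$, with $\omega_*(w)=\Lambda w+O(\|w\|^2)$, and put
\[
\omega(w):=\Lambda w+\chi(\|w\|/\delta)(\omega_*(w)-\Lambda w).
\]
Then $\|D\omega-\Lambda\|\le C\delta$ on $X$. These constructions respect the reflections:
\begin{equation}\label{sym}
\tilde h(v^P,w^P)=\tilde h(v,w),\qquad\omega(w^P)=-P\omega(w).
\end{equation}

Let $\cJ:=\{2,\dots,J-2\}$. For $\mathsf a,\mathsf b\in X$ let $\nu^{\mathsf a,\mathsf b}$ be the probability measure on $X^\cJ$ with density proportional to $e^{-V/\eps^2}$, where
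\[
V:=\sum_{j=2}^{J-1}\tilde h(w_{j-1},w_j),\qquad w_1=\mathsf a,\quad w_{J-1}=\mathsf b.
\]
If $A_\cJ$ is the compression of $A$ to $X^\cJ$, then $\|D^2V-A_\cJ\|\le C\delta$. By \eqref{A}, Lemma~\ref{lem:HS} applies to all these measures.

We set $\omega_j:=\omega(w_j)$ for $j\in\cJ$, and $\omega_j:=0$ otherwise. Let $\tilde R_0:=\Id$ and $\tilde R_{j+1}:=\tilde R_j\exp\hat\omega_j$. Let $\tilde R$ be the piecewise affine path with value $\tilde R_j$ at $2\eps^2j$. On $\cG_\delta$ the products defining $R_j$ and $\tilde R_j$ differ in at most two factors, each within $C\delta$ of $\Id$. By \eqref{FR},
\begin{equation}\label{FRt}
\sup|\mathbf F-\tilde R|\le C\delta\quad\text{on }\cG_\delta.
\end{equation}

\step3{comparison of the measures} We condition $\mu$ on $w_1=\mathsf a$, $w_{J-1}=\mathsf b$ and $w_J$, and call the result $\mu'$. We write $\nu':=\nu^{\mathsf a,\mathsf b}$ and regard the $\cG_t$ as subsets of $X^\cJ$. Suppose that $\eta:=1-\mu'(\cG_\delta)\le\frac12$; in particular $\|\mathsf a\|,\|\mathsf b\|\le\delta$. The densities of $\mu'$ and $\nu'$ are proportional on $\cG_{2\delta}$, so
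\[
\nu'(\cG_{2\delta}\setminus\cG_\delta)\le2\eta\,\nu'(\cG_\delta).
\]
We must exclude that $\nu'$ has much mass outside $\cG_{2\delta}$. Since $|\bn U(q)|\le CN^{3/2}\|U\|$ and $\Phi$ is Lipschitz near $0$, the set $\cG_{2\delta}$ contains the neighborhood of $\cG_\delta$ of radius $t:=c\delta N^{-3/2}$ in the Hilbert space $X^\cJ$. We apply \eqref{BL} to $f:=(1-\dist(\cdot,\cG_\delta)/t)_+$ and find
\[
\nu'(\cG_\delta)\big(1-\nu'(\cG_{2\delta})\big)\le\Var f\le C\eps^2t^{-2}\,\nu'(\cG_{2\delta}\setminus\cG_\delta)\le C\eta\,\nu'(\cG_\delta),
\]
because $\eps^2t^{-2}\le C/(\beta\delta^2)\le C$. So both measures give mass at least $1-C\eta$ to $\cG_\delta$. Their total variation distance is therefore at most $C\eta$.

Next we remove the boundary values. Let $\mathcal F$ be a bounded Lipschitz function on $C([0,s_*];\R^{3\times3})$, and $G:=\mathcal F(\tilde R)$. Then $\|D_jG\|\le C$ for every $j$, where $D_j$ is the derivative in $w_j$. For $t\in[0,1]$,
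\[
\frac{\mathrm d}{\mathrm dt}\E_{\nu^{t\mathsf a,t\mathsf b}}G=-\eps^{-2}\Cov\big(G,\ \partial_v\tilde h(t\mathsf a,w_2)[\mathsf a]+\partial_w\tilde h(w_{J-2},t\mathsf b)[\mathsf b]\big).
\]
Each of the two summands depends on a single $w_k$ and has gradient at most $C\delta$. By \eqref{HS} with $\zeta=0$, the right side is $O(\delta)$.

We now average over the conditioning. Proposition~\ref{prop:small} gives $\E_\mu\eta\to0$. With \eqref{FRt} we get $\E_\mu\mathcal F(\mathbf F)-\E_\nu\mathcal F(\tilde R)\to0$, where $\nu:=\nu^{0,0}$. It remains to prove that $\tilde R$ converges in law to $R$ under $\nu$. From now on $\E$ refers to $\nu$.

\step4{integration by parts} By \eqref{sym}, $\E\omega_k=-P\,\E\omega_k$ for both reflections. With \eqref{BL} this gives
\begin{equation}\label{mom}
\E\omega_k=0,\qquad\E|\omega_k|^4\le C\eps^4.
\end{equation}
For $k\in\cJ$ let $d_k:=\min\{k,J-k\}$. Let $\zeta$ be the sequence with entry $\Lambda^*e_a$ at $k$ and zero elsewhere. The restriction of $A^{-1}\zeta$ to $\cJ$ solves $A_\cJ\xi=\zeta$, up to errors $O(e^{-cd_k})$ at the two ends of $\cJ$. By the decay of $A_\cJ^{-1}$,
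\[
\sum_{j\in\cJ}\|(A_\cJ^{-1}\zeta-A^{-1}\zeta)_j\|\le Ce^{-cd_k}.
\]
Let $G$ be a smooth function of $(\omega_j)_{j\in\cJ}$ such that $G$ and $DG$ grow at most linearly. We apply \eqref{HS} to the component $f=\omega_k^a$. Using \eqref{mom} and $\|D\omega-\Lambda\|\le C\delta$, we obtain
\begin{equation}\label{ibp}
\Big|\E[G\omega_k^a]-\eps^2\sum_{j\in\cJ}\Gamma^{aa}_{j-k}\,\E\frac{\partial G}{\partial\omega_j^a}\Big|\le C\eps^2(\delta+e^{-cd_k})\max_j\E\Big|\frac{\partial G}{\partial\omega_j}\Big|.
\end{equation}

\step5{the generator} For $f\in C^\infty(\SO)$ let $Y_af(R):=\frac{\mathrm d}{\mathrm dt}f(Re^{t\hat e_a})|_{t=0}$. Let $i\le k$, and let $\Psi$ be a fixed smooth function of boundedly many $\tilde R_n$ with $n\le i$. By Taylor's formula,
\begin{equation}\label{taylor}
f(\tilde R_{k+1})-f(\tilde R_k)=\sum_a\omega_k^aY_af(\tilde R_k)+\frac12\sum_{a,b}\omega_k^a\omega_k^bY_aY_bf(\tilde R_k)+O(|\omega_k|^3).
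\end{equation}
For smooth $\varphi$, the function $\varphi(\tilde R_k)$ does not depend on $\omega_j$ if $j\ge k$, while
\[
\frac{\partial\varphi(\tilde R_k)}{\partial\omega_j^a}=Y_a\varphi(\tilde R_k)+O\Big(\sum_{j\le n<k}|\omega_n|\Big)\quad\text{if }j<k.
\]
These derivatives are uniformly bounded, and the error has expectation $O(\eps(k-j))$. The derivatives of $\Psi$ are bounded and vanish for $j\ge i$.

Let $k\in\cJ$. We use \eqref{ibp} with $G=\Psi Y_af(\tilde R_k)$ and with $G=\Psi\omega_k^bY_aY_bf(\tilde R_k)$. With $\eta_k:=\delta+e^{-cd_k}+e^{-c(k-i)}$ this gives
\begin{align*}
\E\big[\Psi\,\omega_k^aY_af(\tilde R_k)\big]&=\eps^2\sum_{n<0}\Gamma_n^{aa}\,\E\big[\Psi\,Y_a^2f(\tilde R_k)\big]+O(\eps^2\eta_k),\\
\E\big[\Psi\,\omega_k^a\omega_k^bY_aY_bf(\tilde R_k)\big]&=\eps^2\,\Gamma_0^{ab}\,\E\big[\Psi\,Y_aY_bf(\tilde R_k)\big]+O(\eps^2\eta_k).
\end{align*}
By Lemma~\ref{lem:stiff}, $\frac12\Gamma_0+\sum_{n<0}\Gamma_n=N^4K_N^{-1}$. Inserting this into \eqref{taylor}, we get
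\begin{equation}\label{gen}
\E\Big[\Psi\Big(f(\tilde R_{k+1})-f(\tilde R_k)-\eps^2\sum_a(N^4K_N^{-1})_{aa}Y_a^2f(\tilde R_k)\Big)\Big]=O(\eps^2\eta_k).
\end{equation}
For $k\in\{0,\dots,J-1\}\setminus\cJ$ this holds trivially, as then $d_k\le1$.

\step6{passage to the limit} Let $i<k$. We apply \eqref{gen} with matrix entries of $\tilde R_i$ as $\Psi$ and matrix entries as $f$, and sum. This gives $|\E[\tilde R_i^T\tilde R_k]-\Id|\le C\eps^2(k-i)$. The product $\tilde R_i^T\tilde R_k$ depends on at most $k-i$ of the $w_j$, so its Lipschitz constant is at most $C(k-i)^{1/2}$. By \eqref{BL} and $\eps^2J\le C$,
\[
\E|\tilde R_k-\tilde R_i|^4\le C\big(\eps^2(k-i)\big)^2.
\]
Kolmogorov's criterion shows that the laws of $\tilde R$ are tight. Every limit $R$ starts at $\Id$ and takes values in $\SO$.

We sum \eqref{gen} over $s\le2\eps^2k<t$, with $i$ the first of these indices. The total error is $O(\delta+\eps^2)$, and $N^4K_N^{-1}\to K^{-1}$ by Lemma~\ref{lem:stiff}. Hence
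\[
f(R(t))-\frac12\int_0^t\sum_ak_a^{-1}Y_a^2f(R(s))\dd s
\]
is a martingale for every smooth $f$. This martingale problem has the law of \eqref{wlc} as its only solution \cite[Chapter~1]{Hsu}, which proves (i).
\end{proof}

\appendix
\section{Auxiliary results}

We collect the classical tools used above.

\begin{theorem}[{\cite[Theorem~3.1]{FJM}}]\label{thm:FJM}
Let $U\subset\R^3$ be a bounded Lipschitz domain. For every $y\in H^1(U;\R^3)$ there is $R\in\SO$ with
\[
\int_U|\nabla y-R|^2\le C(U)\int_U\dist^2(\nabla y,\SO).
\]
The constant is invariant under dilations and is uniform over domains that are bi-Lipschitz equivalent with uniform constants.
\end{theorem}

\begin{lemma}\label{lem:ADN}
Let $z\in\Omega$ and $\rho\le r_*N$. Let $v\in H^1$ be a weak solution of $-\operatorname{div}\cL\nabla v=g$ in $\Omega\cap B_{2\rho}(z)$, with zero traction on $\partial\Omega\cap B_{2\rho}(z)$. Then, on $\Omega\cap B_\rho(z)$,
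\[
\|\nabla v\|_{L^\infty}+\rho^{1/2}[\nabla v]_{C^{0,1/2}}\le C\rho^{-3/2}\|\nabla v\|_{L^2(\Omega\cap B_{2\rho}(z))}+C\rho\|g\|_{L^\infty(\Omega\cap B_{2\rho}(z))}.
\]
\end{lemma}

After rescaling and subtracting a constant from $v$, this is the local $W^{2,6}$ estimate of \cite{ADN} combined with Morrey's embedding. The complementing condition holds by Korn's inequality, and the rescaled boundaries are uniformly smooth.

\begin{lemma}\label{lem:HS}
Let $X$ be a finite-dimensional Hilbert space, $\cJ\subset\Z$ a finite interval, $V\in C^3(X^\cJ)$, and $A$ a symmetric operator on $X^\cJ$. Assume that $A$ and $D^2V$ are block tridiagonal, lie between $c$ and $C$, and satisfy $\|D^2V-A\|\le C\delta$. Under the probability measure with density proportional to $e^{-V/\eps^2}$, Lipschitz functions $f$ satisfy
\begin{equation}\label{BL}
\Var f\le C\eps^2\,\E\|Df\|^2,\qquad\E|f-\E f|^4\le C\eps^4\operatorname{Lip}(f)^4.
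\end{equation}
Let $f\in C^1$ depend only on $w_k$, and let $\|Df-\zeta\|\le C\delta$ for a fixed $\zeta$ in the $k$th factor with $\|\zeta\|\le C$. If $G$ is locally Lipschitz and $G$, $DG$ grow at most linearly, then
\begin{equation}\label{HS}
\big|\Cov(G,f)-\eps^2\,\E(DG,A^{-1}\zeta)\big|\le C\delta\eps^2\sum_je^{-c|j-k|}\,\E\|D_jG\|.
\end{equation}
Finally, $\|(A^{-1})_{jk}\|\le Ce^{-c|j-k|}$, and this also holds for $\cJ=\Z$. The constants do not depend on $X$ or $\cJ$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{BL} is due to Brascamp and Lieb \cite{BL}. The second follows by applying it to $f$ and to $(f-\E f)^2$.

For \eqref{HS} we combine the representation of \cite{HS,NS} with exponential weights as in \cite{CT}. Let $P_t$ be the semigroup of the reversible diffusion $\mathrm dw=-DV(w)\dd t+\sqrt2\,\eps\dd\mathsf B$ on $X^\cJ$. Then
\[
\Cov(G,f)=\eps^2\int_0^\infty\E(DG,DP_tf)\dd t,\qquad DP_tf(w)=\E_w\big[M_t^*Df(w(t))\big],
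\]
where $\dot M_t=-D^2V(w(t))M_t$ and $M_0=\Id$. Let $\Theta$ multiply the $j$th factor by $e^{\alpha|j-k|}$. Conjugation by $\Theta$ changes a bounded block tridiagonal operator by $O(\alpha)$. For a small constant $\alpha>0$, the conjugates of $A$ and $D^2V$ thus have symmetric part at least $c/2$. An energy estimate and Duhamel's formula give
\[
\|\Theta^{-1}M_t\Theta\|+\|\Theta^{-1}e^{-tA}\Theta\|\le2e^{-ct/2},\qquad\|\Theta^{-1}(M_t-e^{-tA})\Theta\|\le C\delta te^{-ct/2}.
\]
We take adjoints and note that $\Theta$ is the identity on the $k$th factor. This yields $\|\Theta(\int_0^\infty DP_tf\dd t-A^{-1}\zeta)\|\le C\delta$, which implies \eqref{HS}. The bound on $e^{-tA}$ gives the decay of $A^{-1}$. For $\cJ=\Z$ one uses the weights $e^{\alpha\min\{|j-k|,n\}}$ and lets $n\to\infty$.
\end{proof}

\end{document}
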